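# Octet baryon polarizabilities and their SU(3) breaking at next-to-leading chiral order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electric and magnetic polarizabilities of all eight low-lying ½⁺ baryons are derived in closed form at complete next-to-leading order of three-flavor heavy baryon chiral perturbation theory, with and without an explicit decuplet. The deviations from the flavor symmetry relations contain no two-photon counterterm. In the theory without decuplet, five combinations are fixed by masses, axial couplings and magnetic moments alone. The results are compared with soliton models and lattice data.

*PACS: 12.39.Fe, 13.40.-f, 14.20.Jn*

*Keywords: Hyperon polarizabilities, Flavor symmetry breaking, Chiral perturbation theory*

---

Lattice simulations now reach the magnetic polarizabilities of the Σ and Ξ hyperons at almost physical quark masses [1]. This calls for a controlled description of flavor symmetry breaking in these quantities. Scoccola, Weigel and Schwesinger [2] studied the question in the SU(3) Skyrme model. They found that the answer depends strongly on how the strange degrees of freedom are treated (see also Ref. [3]).

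Chiral perturbation theory avoids this model dependence. For hyperons it has been worked out at the leading order $p^3$, with octet [4] and decuplet [5,6] intermediate states. Mass splittings were kept in Ref. [7], and the relativistic one-loop evaluation of Ref. [8] carries part of the recoil effects. The complete order $p^4$ is known for the nucleon with two flavors [9], where it dominates the magnetic polarizability, and has recently been studied for singly heavy baryons [10]. To our knowledge it has not been given for the octet hyperons.

The present work has two aims. The first is to derive this order for the whole octet, including the decuplet. The second is to find all linear combinations of the polarizabilities that are free of unknown contact couplings. We use proper-time propagators in background fields [11], as was done at leading order in Ref. [6].

We begin with the heavy baryon Lagrangian [12,13]. Meson masses $M$ and the decuplet–octet splitting $\Delta$ count as $p$, quark masses count as $p^2$, and isospin is exact. The polarizabilities start at $1/p$, and we determine them through $p^0$. With the octet and decuplet collected in $\psi$, the terms we need are

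$$
\begin{aligned}
{\cal L}={}&\psi^\dagger\Big[iD_t-H_0-\frac{{\bf P}^2}{2m}+\boldsymbol\mu\cdot{\bf B}\Big]\psi+\frac1{f^2}\sum_{\phi}\psi^\dagger c^\phi\psi\,|D_t\phi|^2\\
&-\frac1{\sqrt2 f}\sum_{\phi,\,q=\pm1}\psi^\dagger X^i_q\Big[D_i\phi_q^\dagger+\frac1{2m}\{P_i,D_t\phi_q^\dagger\}\Big]\psi .
\end{aligned}\tag{1}
$$

Here $\phi_q^\dagger$ creates a pion or kaon of charge $qe$, $f$ is the decay constant, and $\bf P$ is the kinetic momentum of the baryon. $H_0$ contains the physical mass splittings. The $1/m$ vertex is required by boost invariance. Units are Gaussian, $e^2=1/137$.

Write octet states as traceless matrices, with $p=e_{13}$, $\Sigma^+=e_{12}$, $\Sigma^0=(e_{11}-e_{22})/\sqrt2$, $\Lambda=(e_{11}+e_{22}-2e_{33})/\sqrt6$ and so on. Write decuplet states as cubic polynomials in $x=(u,d,s)$, with $\|u^id^js^k\|^2=i!j!k!/6$. For a flavor matrix $t$ and $G_\pm=D\pm F$ define

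$$
g[t]B=(G_+tB+G_-Bt)_{\rm traceless},\qquad h[t]B=\det(x,xt,xB),\qquad r[t]=x_at_{ab}\frac{\partial}{\partial x_b}.\tag{2}
$$

The operator $X^i[t]=X^i[t^\dagger]^\dagger$ has the blocks

$$
\sigma^ig[t]\ \ (8\to8),\qquad {\cal C}S^ih[t]\ \ (8\to10),\qquad \tfrac29{\cal H}J^ir[t]\ \ (10\to10).\tag{3}
$$

The $J^i$ are spin-3/2 matrices, and $S^{i\dagger}S^j=\frac23\delta_{ij}-\frac i3\epsilon_{ijk}\sigma^k$. We have $X_q=X[t_q]$, where $t_+=e_{21}$ for pions, $t_+=e_{31}$ for kaons, and $t_-=t_+^\dagger$. The magnetic moment operator is $(e/2m_N)X[Q]$, with $Q$ the quark charge matrix and $(D,F,{\cal C},{\cal H})$ replaced by $(\mu_D,\mu_F,\mu_C,\mu_H)$.

The complete second-order Lagrangian [14] contains one further single-meson coupling that contributes. It replaces $D_i\phi^\dagger_q$ by $(D_i+\eta qeE_i)\phi_q^\dagger$ in the $8\to10$ block, with real $\eta$. Hermiticity and time reversal exclude such a term within the octet. A transition vertex $D_tD_i\phi$ can be removed by the equations of motion. The other vertices are treated below.

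The Compton polarizabilities are the coefficients in the spin-averaged effective interaction

$$
\delta m_B=-\tfrac12\alpha_B{\bf E}^2-\tfrac12\beta_B{\bf B}^2 ,\tag{4}
$$

after all octet pole graphs with physical Dirac and Pauli couplings have been removed. For Λ and Σ⁰ we also remove the $\Lambda\Sigma^0\gamma$ pole graphs. Their main effect is the term $\pm e^2\mu_{\Lambda\Sigma}^2/[2m_N^2(m_\Sigma-m_\Lambda)]$ in $\beta$, familiar from Ref. [2]. The remainder is continuous in the splittings, so its $p^0$ terms may be evaluated with degenerate multiplets.

One observation shortens the calculation. U-spin leaves $Q$ invariant and rotates $\pi^\pm$ into $K^\pm$. Any term independent of the quark masses is therefore U-spin invariant once pions and kaons are summed. It has the form

$$
y_0+y_1Q_B+y_2Q_B^2+y_3\big(\tfrac14\delta_{B\Lambda}+\tfrac34\delta_{B\Sigma^0}\big),\tag{5}
$$

where $Q_B$ is the baryon charge. This is also the general form of the order-$p^4$ two-photon counterterms. We collect all such terms in constants $\alpha_B^0$ and $\beta_B^0$. They absorb the regulator dependence and the $1/m^3$ terms of the point-like baryon.

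Consider first the loops $B\to B'\phi\to B$ without a magnetic moment insertion. On spin averaging, $\frac12X^{i\dagger}X^j$ becomes $W\delta_{ij}$. The weights are $W=\frac12|g|^2$ for octet and $W=\frac13{\cal C}^2|h|^2$ for decuplet intermediate states, and are listed in Table 1. With $\nu=m_{B'}-m_B$,

$$
\delta m_B=-\frac1{f^2}\sum W\int_0^\infty d\tau\,e^{-\nu\tau}\,T(\tau).\tag{6}
$$

The meson is emitted at Euclidean time $\tau_2=-\tau/2$ and absorbed at $\tau_1=\tau/2$. In the temporal gauge let $\boldsymbol\Pi$ be its kinetic momentum and $G$ its propagator. The intermediate baryon has momentum ${\bf P}-\boldsymbol\Pi$, and the ${\bf P}^2$ term cancels against the external kinetic energy. To first order in $1/m$, at coinciding spatial points,

$$
\begin{aligned}
T={}&\boldsymbol\Pi_1\!\cdot\!\boldsymbol\Pi_2\Big[1-\frac{\partial_\tau}m-\frac1{2m}\int_{\tau_2}^{\tau_1}\!d\tau'\,(\boldsymbol\Pi^2-2{\bf P}\!\cdot\!\boldsymbol\Pi)\Big]G\\
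&+\frac1m\big[{\bf P}_1\!\cdot\!\boldsymbol\Pi_2\,\partial_1-{\bf P}_2\!\cdot\!\boldsymbol\Pi_1\,\partial_2\big]G ,
\end{aligned}\tag{7}
$$

where $\partial_n=\partial/\partial\tau_n$. The baryon charge enters only through $\bf P$, so neutral mesons do not contribute. Everything can be expressed through

$$
I_n(\tau)=\int_0^\infty\! ds\,s^n\,\frac{e^{-sM^2-\tau^2/4s}}{(4\pi s)^2}=\frac1{8\pi^2}\Big(\frac{\tau}{2M}\Big)^{n-1}K_{n-1}(M\tau),\qquad \partial_\tau I_n=-\frac\tau2I_{n-1}.\tag{8}
$$

In a constant magnetic field the terms linear in $\bf P$ vanish by parity. The recoil term is $\langle x|\Pi_j\Pi_iG\,\Pi_i\Pi_j|x\rangle$, and $\Pi_i\boldsymbol\Pi^2\Pi_i=\boldsymbol\Pi^4+2e^2{\bf B}^2$. The heat kernel is

$$\langle x|e^{-s\boldsymbol\Pi^2}|x\rangle=(4\pi s)^{-3/2}\big(1-e^2{\bf B}^2s^2/6+\dots\big).$$

Differentiation in $s$ shows that $\boldsymbol\Pi^2$ and $\boldsymbol\Pi^4$ supply the relative factors $e^2{\bf B}^2s/12$ and $e^2{\bf B}^2/24$. The part of $T$ quadratic in the field is then

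$$
T^B=e^2{\bf B}^2\Big[\frac{I_1}{12}+\frac{\tau I_0}{24m}-\frac{49\,\tau I_0}{48m}\Big]=e^2{\bf B}^2\Big[\frac{I_1}{12}-\frac{47\,\tau I_0}{48m}\Big].\tag{9}
$$

It does not depend on $Q_B$.

The $Q_B$-independent part of $\alpha$ is that of a neutral baryon at rest in a constant electric field. There $\boldsymbol\Pi={\bf k}-{\bf b}\tau'$ with $b^2=-e^2{\bf E}^2$, so that

$$\boldsymbol\Pi_1\cdot\boldsymbol\Pi_2=k^2-\frac{b^2\tau^2}4,\qquad \int\boldsymbol\Pi^2d\tau'=k^2\tau+\frac{b^2\tau^3}{12}.$$

The proper-time kernel is that of a harmonic oscillator. It is Gaussian in $\bf k$, with variance $1/2s$ across the field and $\frac b2\coth bs$ along it. Its normalization relative to Eq. (8) and its moments are, through order $b^2$,

$$
1-\frac{b^2s^2}6-\frac{b^2\tau^2s}{12},\qquad \langle k^2\rangle=\frac3{2s}+\frac{b^2s}6,\qquad\langle k^4\rangle=\frac{15}{4s^2}+\frac{5b^2}6 .\tag{10}
$$

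The first three terms in the bracket of Eq. (7) thus give $b^2$ times

$$
-\frac{I_1}{12}-\frac{3\tau^2I_0}8,\qquad \frac1m\Big(\frac{5\tau I_0}{24}-\frac{3\tau^3I_{-1}}{16}\Big),\qquad \frac1m\Big(\frac{9\tau^3I_{-1}}{32}-\frac{5\tau I_0}{48}\Big).
$$

The coupling $\eta$ changes $\boldsymbol\Pi_1\cdot\boldsymbol\Pi_2$ by $-\eta b^2\tau$. Altogether,

$$
T^E=e^2{\bf E}^2\Big[\frac{I_1}{12}+\frac{3\tau^2I_0}8-\frac1m\Big(\frac{5\tau I_0}{48}+\frac{3\tau^3I_{-1}}{32}\Big)+\eta\,\tau I_0\Big].\tag{11}
$$

A charged baryon accelerates in an electric field. We therefore take the term linear in $Q_B$ from forward scattering of real photons. This measures $\alpha+\beta$, and by Eq. (9) the whole term belongs to $\alpha$.

Let ${\bf A}(\tau'-iz)$ be a transverse plane wave, so that ${\bf P}=-Q_Be{\bf A}(\tau')$ at the baryon. To first order in the field the meson propagator is the free one times $1+iqe({\bf x}_1-{\bf x}_2)\cdot\bar{\bf A}$, where $\bar{\bf A}$ is the average along the straight line [11]. Using $\int_kk_ik_jG=\frac12\delta_{ij}I_{-1}$, the $\bf P$ terms of Eq. (7) become

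$$
\begin{aligned}
T^Q=\frac{qe}m\Big\{&\int d\tau'\,{\bf P}(\tau')\cdot\Big[\tfrac32I_{-1}\big(\bar{\bf A}-{\bf A}(\tau')\big)+\tfrac12I_{-1}(2\bar{\bf A}-{\bf A}_1-{\bf A}_2)-I_0\,\partial_1\partial_2\bar{\bf A}\Big]\\
&+{\bf P}_1\cdot\partial_1\big[(\bar{\bf A}-{\bf A}_2)I_0\big]-{\bf P}_2\cdot\partial_2\big[(\bar{\bf A}-{\bf A}_1)I_0\big]\Big\}.
\end{aligned}\tag{12}
$$

The term with $\partial_1\partial_2$ comes from the $z$ derivatives in $\boldsymbol\Pi_1\cdot\boldsymbol\Pi_2$. Now expand $\bf A$ about the midpoint. Terms with fewer than two derivatives cancel. The coefficient of ${\bf P}\cdot\ddot{\bf A}$ is $-\tau^3I_{-1}/12-\tau I_0/6$ in the first line and the opposite in the second. Only $\dot{\bf A}^2=-{\bf E}^2$ survives:

$$
T^Q=-\frac{qQ_Be^2{\bf E}^2}m\Big[\frac{\tau^3I_{-1}}8-\frac\tau2\partial_\tau(\tau I_0)\Big]=-\frac{qQ_Be^2{\bf E}^2}m\Big[\frac{3\tau^3I_{-1}}8-\frac{\tau I_0}2\Big].\tag{13}
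$$

For the time integrals we introduce a renormalization scale $\lambda$ and the functions

$$
Y(\nu)=\frac{\arccos(\nu/M)}{\sqrt{M^2-\nu^2}},\qquad L=\ln\frac M\lambda+\nu Y,\qquad \Phi=\nu\ln\frac M\lambda-(M^2-\nu^2)Y,\tag{14}
$$

continued analytically to $\nu>M$. Their derivatives in $\nu$ are $Y'=(\nu Y-1)/(M^2-\nu^2)$ and $\Phi'=L+1$. The identity $\int_0^\infty d\tau\, e^{-\nu\tau}K_0(M\tau)=Y$ and the Bessel recursions give the following values of $4\pi^2\int_0^\infty d\tau\,e^{-\nu\tau}(\cdots)$:

$$
I_1\to\frac Y2,\quad \tau^2I_0\to Y+\nu Y',\quad\tau I_0\to-L,\quad\tau^3I_{-1}\to-4L-2M^2Y',\quad I_0\to\Phi .\tag{15}
$$

The third and fourth hold up to a constant. The last holds up to a linear function of $\nu$, which renormalizes the magnetic moments and the constants (5).

Next come the two-meson vertices, which form tadpoles. The kernels above give

$$\langle|D_t\phi|^2\rangle=\frac{e^2}{12}({\bf E}^2+{\bf B}^2)\,I_1(0),\qquad I_1(0)=-\frac{\ln(M/\lambda)}{8\pi^2}.$$

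The remaining graphs add nothing new:

- The vertices $D_\mu\phi^\dagger D^\mu\phi$ and the quark mass vertices are proportional to $M^2\langle|\phi|^2\rangle\propto M^2I_2(0)$. This is a constant of the type (5).
- The Weinberg–Tomozawa vertex and its $1/m$ completion couple to the induced meson current. That current vanishes at first order for a source-free field, and at second order by charge conjugation.
- Spin-dependent tadpoles and anomalous meson poles either drop out of the spin average or change the magnetic moments at relative order $p^2$.
- Third-order vertices in the decuplet pole contain no quark masses and again give constants.

The last contribution is the interference of the meson cloud with the baryon magnetic moments. Take $\bf B$ along the third axis and write $\mu=\mu^3$. From $[\Pi_i,\Pi_j]=iqe\epsilon_{ijk}B_k$, the correlator $\langle x|\Pi_iG\Pi_j|x\rangle$ has the antisymmetric part $-\frac i2qe\epsilon_{ijk}B_kI_0$. At baryon energy ${\cal E}$ the loop therefore adds to $\mu$ the operator

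$$
\delta\mu=\frac e{4\pi^2f^2}\big\langle\Phi(H_0-\mu|{\bf B}|-{\cal E})\big\rangle,\qquad \langle O\rangle\equiv-\frac i4\sum_qq\,\epsilon_{ij3}X_q^{i\dagger}OX_q^j .\tag{16}
$$

Terms of order $\mu\,\delta\mu\,{\bf B}^2$ arise in three ways: from the Zeeman shift of $\cal E$, from the insertion of $\mu$ inside the loop, and from mixing with the decuplet. In this order they give the spin average of

$$
\delta\beta=\frac e{2\pi^2f^2}\,{\rm Re}\Big[\mu{\cal P}_8\langle\Phi'\rangle-\big\langle\mu\,\Phi[\nu,\nu']\big\rangle+\frac2\Delta\,\mu{\cal P}_{10}\langle\Phi\rangle\Big].\tag{17}
$$

Here ${\cal P}_8$ and ${\cal P}_{10}$ project on the multiplets. The quantity $\Phi[\nu,\nu']$ is the divided difference between the two intermediate states, equal to $\Phi'$ when they are degenerate.

After contraction with $-\frac i2\epsilon_{ij3}$, the required spin averages are

$$
\begin{gathered}
\sigma^3\sigma^i\sigma^j\to1,\qquad\sigma^i\sigma^3\sigma^j\to-1,\qquad\sigma^3S^{i\dagger}S^j\to-\tfrac13,\qquad S^{i\dagger}J^3S^j\to-\tfrac56,\\
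\sigma^iS^{3\dagger}S^j\to\tfrac13,\qquad S^{3\dagger}S^i\sigma^j\to-\tfrac13,\qquad S^{3\dagger}J^iS^j\to\tfrac56 .
\end{gathered}
$$

They follow from $J^kS^j=\frac12S^j\sigma^k+i\epsilon_{kjl}S^l$. Put $g=g[t_q]$, $h=h[t_q]$ and $h_Q=h[Q]$, and let $\mu_8$ be the octet moment matrix in nuclear magnetons. Equation (17) then reduces to the diagonal elements of five flavor operators,

$$
\begin{aligned}
a_1&=\tfrac12\sum_qq\,(\mu_8g^\dagger g+g^\dagger\mu_8g),&
a_2&=\tfrac12{\cal C}^2\sum_qq\,\big(\tfrac5{27}\mu_Hh^\dagger r[Q]h-\tfrac13\mu_8h^\dagger h\big),\\
a_3&=-\tfrac13{\cal C}\mu_C\sum_qq\,g^\dagger h_Q^\dagger h,&
a_4&=-\tfrac13{\cal C}\mu_C\sum_qq\,h_Q^\dagger h[t_q^\dagger]g,\\
a_5&=\tfrac5{27}{\cal CH}\mu_C\sum_qq\,h_Q^\dagger r[t_q^\dagger]h .
\end{aligned}\tag{18}
$$

Their pion values, computed from Eq. (2), are given in Table 2.

We can now state the main result. With ${\cal N}=e^2/(48\pi^2f^2)$, and up to corrections of order $p$,

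$$
\begin{aligned}
\alpha_B={}&\alpha_B^0+{\cal N}\sum_{B'\phi}W\Big[10Y+9\nu Y'+\frac{(23+48qQ_B)L+9(1+4qQ_B)M^2Y'}{2m}-24\eta L\Big]\\
&-{\cal N}\sum_{\pi,K}c_B^\phi\ln\frac M\lambda,
\end{aligned}\tag{19}
$$

$$
\begin{aligned}
\beta_B={}&\beta_B^0+\frac{e^2\mu_C^2\,\|h_QB\|^2}{3m_N^2(m_{B^*}-m_B)}+{\cal N}\sum_{B'\phi}W\Big[Y+\frac{47L}{2m}\Big]-{\cal N}\sum_{\pi,K}c_B^\phi\ln\frac M\lambda\\
&+\frac{12{\cal N}}{m_N}\sum_{\pi,K}\Big[a_1\ln\frac M\lambda+a_2L(\Delta)+a_3\frac{\Phi(\Delta)-\Phi(0)}\Delta+\frac{a_4\Phi(0)+a_5\Phi(\Delta)}\Delta\Big].
\end{aligned}\tag{20}
$$

Here $B^*$ is the decuplet partner of $B$, and $\eta$ is present for decuplet channels only. The pole and the terms $10Y+9\nu Y'$ and $Y$ form the known leading order, and they are taken with physical splittings. In all other terms $\nu=0$ or $\Delta$. Setting ${\cal C}=\mu_C=0$ gives the strict order-$p^4$ result, in which the decuplet is contained in the contact couplings.

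Several checks are available.

1. For the nucleon with pions only, put $g_A=D+F$, $\mu_p+\mu_n=1+\kappa_s$ and $c=2c_2-g_A^2/4m$. The coefficient of $\ln M_\pi$ becomes $2{\cal N}(xg_A^2/m-c_2)$. We find $x=9,\,3$ for $\alpha_p,\alpha_n$ and $x=9+3\kappa_s,\,3-3\kappa_s$ for $\beta_p,\beta_n$. These are the four values of Ref. [9].
2. The spin-½ recoil logarithms of Ref. [10] have the electric coefficients 46, 142, 238 and the magnetic coefficient 94. These equal $2(23+48qQ_B)$ for $qQ_B=0,1,2$, and $2\cdot47$. We have not matched the spin-3/2 terms of that work, which use another transition vertex.
3. For $\nu\to-M$ the loop is a nonrelativistic P-wave pair. Its polarizability scales as the squared vertex, times the squared dipole charge, times the reduced mass to the power $3/2$. These factors change by $1+M/m$, $1-2qQ_BM/m$ and $1-3M/2m$. Their product, $1-(1+4qQ_B)M/2m$, reproduces the $Y'$ terms of Eq. (19).
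4. When both sets of couplings equal $(1,\frac23,2,3)$, $X^i[t]$ is the quark operator $\sum\sigma^it$. The sum $a_1+a_2+a_3+\frac12(a_4+a_5)$ is then a double commutator of one-body operators, and must equal $(N_u-N_d)/6$ in terms of quark numbers. All eight rows of Table 2 satisfy this.

We turn to flavor symmetry breaking. The linear combinations that annihilate the counterterms (5) are spanned by

$$
R_1=p-\Sigma^+,\qquad R_2=n-\Xi^0,\qquad R_3=\Sigma^--\Xi^-,\qquad R_4=3\Lambda-\Sigma^0-n-\Xi^0,\tag{21}
$$

where a particle symbol stands for its $\alpha$ or its $\beta$. The first three measure the violation of the symmetry relations imposed on the seagull terms in Ref. [2].

For any next-to-leading coefficient $w$, the sum $w^\pi+w^K$ is U-spin invariant. Hence $R_i[w^K]=-R_i[w^\pi]$. Each such term contributes $R_i[w^\pi]$ times the difference of its loop function at $M_\pi$ and at $M_K$, and $\lambda$ drops out.

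The kaon coefficients themselves follow from the exchange $d\leftrightarrow s$. It interchanges the two members of each of $R_1,R_2,R_3$ and preserves the sum of Λ and Σ⁰. Together with $R_4[w^\pi+w^K]=0$ this gives

$$
w^K_\Lambda=\tfrac12(w_n+w_{\Xi^0}+w_{\Sigma^0}-w_\Lambda)^\pi,\qquad w^K_{\Sigma^0}=\tfrac12(3w_\Lambda+w_{\Sigma^0}-w_n-w_{\Xi^0})^\pi .
$$

It remains to remove the couplings $c_B$. With $u=v\cdot u$ the time component of the axial field, they come from four independent operators: ${\rm tr}(\bar BB)\,{\rm tr}\,u^2$, ${\rm tr}(\bar Bu^2B)$, ${\rm tr}(\bar BBu^2)$ and ${\rm tr}(\bar Bu)\,{\rm tr}(uB)$. Call their suitably normalized coefficients $z_0,\dots,z_3$. Then

$$
c^\pi_N=z_0+z_1,\quad c^\pi_\Xi=z_0+z_2,\quad c^\pi_{\Sigma^0}=z_0+z_1+z_2,\quad c^\pi_{\Sigma^\pm}=c^\pi_{\Sigma^0}+z_3,\quad c^\pi_\Lambda=z_0+\tfrac13(z_1+z_2),
$$

so that

$$
(R_1,R_2,R_3,R_4)[c^\pi]=(-z_2-z_3,\ z_1-z_2,\ z_1+z_3,\ -z_1-z_2).
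$$

This map has rank three. The only combination it annihilates is of Coleman–Glashow type [15],

$$
R_{CG}=R_1-R_2+R_3=(p-n)-(\Sigma^+-\Sigma^-)+(\Xi^0-\Xi^-).
$$

Moreover, $c_B$ enters $\alpha$ and $\beta$ equally. In the theory without decuplet there are therefore *exactly five* independent linear combinations of the sixteen polarizabilities that are free of all contact couplings. They are the four $R_i[\alpha-\beta]$ and $R_{CG}[\alpha+\beta]$. In particular, $\alpha-\beta$ of the Σ⁺ and the Ξ⁰ is determined by that of the proton and the neutron.

The Coleman–Glashow combinations take the simple form

$$
\begin{aligned}
R_{CG}[\alpha]&=\frac{e^2DF}{\pi^2f^2m}\ln\frac{M_\pi}{M_K}+{\cal N}R_{CG}\Big[\sum_KW(10Y+9\nu Y')\Big],\\
R_{CG}[\beta]&=\frac{e^2}{\pi^2f^2m_N}\Big[DF\mu_F-\frac{D^2+3F^2}6\mu_D\Big]\ln\frac{M_\pi}{M_K}+{\cal N}R_{CG}\Big[\sum_KWY\Big].
\end{aligned}\tag{22}
$$

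The kaon sums vanish for degenerate baryons, so Eq. (22) is the first non-vanishing term for both quantities. With an explicit decuplet, Tables 1 and 2 show that $R_{CG}$ is also independent of $\eta$, $a_4$ and $a_5$.

Table 3 evaluates the closed formulas for representative parameters:

- $f=100$ MeV, $D=0.80$, $F=0.46$, ${\cal C}=1.5$, ${\cal H}=1.9$;
- $\mu_D=2.39$, $\mu_F=1.77$, $\mu_C=7.3$, $\mu_H=6.06$;
- $m=1150$, $\Delta=231$, $M_\pi=139.6$, $M_K=493.7$ MeV, and isospin-averaged baryon masses.

Polarizabilities are in $10^{-4}\,{\rm fm}^3$. The contact terms are not included in the table. With the couplings in GeV⁻¹, they add $0.15\,R_i[c^\pi]$ to both $\alpha$ and $\beta$. With the decuplet they also add $(1.2,\,1.0,\,-0.2)\,\eta$ to $(R_1,R_2,R_3)[\alpha]$.

The electric results hardly depend on whether the decuplet is explicit. Recoil lowers $R_2$ and $R_3$ by about a fifth, more than doubles $R_1$, and reverses the sign of $R_{CG}$. Up to the contact terms,

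$$\alpha_{\Sigma^+}-\alpha_p\simeq3,\qquad \alpha_n-\alpha_{\Xi^0}\simeq5,\qquad \alpha_{\Sigma^-}-\alpha_{\Xi^-}\simeq6 .$$

This differs from the steady decrease with strangeness in the slow rotator approach of Ref. [2]. The main reason is that the Σ lies only 63 MeV below the Λπ threshold.

In the magnetic case without decuplet, the recoil terms are two to six times as large as the leading loops and have the opposite sign. The leading order is thus no guide to the flavor breaking in $\beta$. The complete order-$p^4$ values lie within about 1.3 standard deviations of the lattice numbers, although the latter are electroquenched and have large errors.

We close with a remark on the range of validity. Equations (19)–(22) are statements about the quark mass expansion, and they do not guarantee convergence at the physical kaon mass. With an explicit decuplet, the loop corrections $a_4$ and $a_5$ to the transition moments overwhelm $R_1[\beta]$ and $R_2[\beta]$. We claim no numerical prediction for these two entries. Those corrections are absent from $R_3[\beta]$ and $R_{CG}[\beta]$, but the latter remains sensitive to the splittings in the decuplet pole. Absolute values for all eight baryons require the four constants (5) for each polarizability, of which the nucleon data fix two.

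**References**

[1] T. Kabelitz, R. Bignell, W. Kamleh and D. Leinweber, arXiv:2407.01064; T. Kabelitz, W. Kamleh and D. Leinweber, arXiv:2412.08960.

[2] N. N. Scoccola, H. Weigel and B. Schwesinger, hep-ph/9608395.

[3] C. Gobbi, C. L. Schat and N. N. Scoccola, hep-ph/9509211.

[4] V. Bernard, N. Kaiser, J. Kambor and U.-G. Meißner, Phys. Rev. D46 (1992) 2756.

[5] M. N. Butler and M. J. Savage, Phys. Lett. B294 (1992) 369.

[6] A. Deshmukh and B. C. Tiburzi, arXiv:1709.04997.

[7] Y. Tanushi, S. Saito and M. Uehara, nucl-th/9911071.

[8] A. Aleksejevs and S. Barkanova, arXiv:1010.3457.

[9] V. Bernard, N. Kaiser, A. Schmidt and U.-G. Meißner, hep-ph/9309211, Eqs. (7) and (8); Z. Phys. A348 (1994) 317.

[10] Z.-J. Li, Z.-W. Liu and P. Chen, arXiv:2604.09149.

[11] J. Schwinger, Phys. Rev. 82 (1951) 664.

[12] E. Jenkins and A. V. Manohar, Phys. Lett. B255 (1991) 558; B259 (1991) 353.

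[13] T. R. Hemmert, B. R. Holstein and J. Kambor, Phys. Rev. D55 (1997) 5598; J. Phys. G24 (1998) 1831.

[14] M. Holmberg and S. Leupold, arXiv:1802.05168.

[15] S. Coleman and S. L. Glashow, Phys. Rev. Lett. 6 (1961) 423.

**Table 1:** Intermediate states and their weights $W$. Where both pion charges occur for one baryon, the weight applies to each.

| $B$ | pion loops | kaon loops |
|---|---|---|
| $p$ | $n\pi^+$: $G_+^2/2$; $\Delta^0\pi^+$: ${\cal C}^2/9$; $\Delta^{++}\pi^-$: ${\cal C}^2/3$ | $\Lambda K^+$: $(D+3F)^2/12$; $\Sigma^0K^+$: $G_-^2/4$; $\Sigma^{*0}K^+$: ${\cal C}^2/18$ |
| $n$ | $p\pi^-$: $G_+^2/2$; $\Delta^+\pi^-$: ${\cal C}^2/9$; $\Delta^-\pi^+$: ${\cal C}^2/3$ | $\Sigma^-K^+$: $G_-^2/2$; $\Sigma^{*-}K^+$: ${\cal C}^2/9$ |
| $\Sigma^+$ | $\Lambda\pi^+$: $D^2/3$; $\Sigma^0\pi^+$: $F^2$; $\Sigma^{*0}\pi^+$: ${\cal C}^2/18$ | $\Xi^0K^+$: $G_+^2/2$; $\Xi^{*0}K^+$: ${\cal C}^2/9$; $\Delta^{++}K^-$: ${\cal C}^2/3$ |
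| $\Sigma^-$ | as for $\Sigma^+$, with $\pi^-$ | $nK^-$: $G_-^2/2$; $\Delta^0K^-$: ${\cal C}^2/9$ |
| $\Xi^0$ | $\Xi^-\pi^+$: $G_-^2/2$; $\Xi^{*-}\pi^+$: ${\cal C}^2/9$ | $\Sigma^+K^-$: $G_+^2/2$; $\Sigma^{*+}K^-$: ${\cal C}^2/9$; $\Omega^-K^+$: ${\cal C}^2/3$ |
| $\Xi^-$ | $\Xi^0\pi^-$: $G_-^2/2$; $\Xi^{*0}\pi^-$: ${\cal C}^2/9$ | $\Lambda K^-$: $(D-3F)^2/12$; $\Sigma^0K^-$: $G_+^2/4$; $\Sigma^{*0}K^-$: ${\cal C}^2/18$ |
| $\Lambda$ | $\Sigma^\mp\pi^\pm$: $D^2/3$; $\Sigma^{*\mp}\pi^\pm$: ${\cal C}^2/6$ | $pK^-$: $(D+3F)^2/12$; $\Xi^-K^+$: $(D-3F)^2/12$; $\Xi^{*-}K^+$: ${\cal C}^2/6$ |
| $\Sigma^0$ | $\Sigma^\mp\pi^\pm$: $F^2$; $\Sigma^{*\mp}\pi^\pm$: ${\cal C}^2/18$ | $pK^-$: $G_-^2/4$; $\Xi^-K^+$: $G_+^2/4$; $\Delta^+K^-$: $2{\cal C}^2/9$; $\Xi^{*-}K^+$: ${\cal C}^2/18$ |

**Table 2:** Pion values of the coefficients (18), and the strength of the decuplet pole. Here $\mu_p=\mu_F+\mu_D/3$, $\mu_n=-2\mu_D/3$ and $\mu_-=\mu_D/3-\mu_F$.

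| $B$ | $a_1$ | $a_2/{\cal C}^2$ | $\frac{9a_3}{{\cal C}\mu_C}$ | $\frac{9a_4}{{\cal C}\mu_C}$ | $\frac{81a_5}{5{\cal CH}\mu_C}$ | $\Vert h_QB\Vert^2$ |
|---|---|---|---|---|---|---|
| $p$ | $\frac12G_+^2(\mu_p+\mu_n)$ | $\frac19\mu_p-\frac5{27}\mu_H$ | $-G_+$ | $G_+$ | 5 | 1/3 |
| $n$ | $-\frac12G_+^2(\mu_p+\mu_n)$ | $-\frac19\mu_n-\frac{10}{81}\mu_H$ | $-G_+$ | $G_+$ | 5 | 1/3 |
| $\Sigma^+$ | $(F^2+\frac13D^2)\mu_F-\frac23FG_-\mu_D$ | $-\frac1{36}\mu_p$ | $-\frac12G_+$ | $G_-$ | 1 | 1/3 |
| $\Sigma^-$ | $(F^2+\frac13D^2)\mu_F-\frac23FG_+\mu_D$ | $\frac1{36}\mu_-$ | $-\frac12G_-$ | 0 | 0 | 0 |
| $\Xi^0$ | $-\frac12G_-^2\mu_p$ | $-\frac1{18}\mu_n-\frac5{162}\mu_H$ | 0 | $G_-$ | 1 | 1/3 |
| $\Xi^-$ | $\frac12G_-^2\mu_p$ | $\frac1{18}\mu_-$ | $-G_-$ | 0 | 0 | 0 |
| $\Lambda$ | $\frac23D(F\mu_D-D\mu_F)$ | $\frac1{18}\mu_D-\frac5{54}\mu_H$ | $-D$ | $D$ | 3 | 1/4 |
| $\Sigma^0$ | $\frac23DF\mu_D-2F^2\mu_F$ | $\frac1{18}\mu_D-\frac5{162}\mu_H$ | $F$ | 0 | 0 | 1/12 |

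**Table 3:** Deviations from the symmetry relations in $10^{-4}\,{\rm fm}^3$, without contact terms. Entries are rounded separately. The lattice row is formed from Table II of the second paper of Ref. [1] ($M_\pi=156$ MeV), with errors added in quadrature.

| | contribution | $R_1$ | $R_2$ | $R_3$ | $R_{CG}$ |
|---|---|---|---|---|---|
| $\alpha$ | leading octet loops | −1.2 | 5.7 | 8.0 | 1.2 |
| | octet recoil | −1.7 | −1.1 | −1.7 | −2.3 |
| | **sum without decuplet** | −2.9 | 4.6 | 6.4 | −1.1 |
| | decuplet loops with recoil | 0.2 | 0.4 | 0.0 | −0.1 |
| | **sum with decuplet** | −2.8 | 4.9 | 6.4 | −1.3 |
| | rigid rotator [2] | −1.1 | −0.8 | 1.6 | 1.3 |
| | slow rotator [2] | 4.6 | 6.1 | 1.6 | 0.1 |
| $\beta$ | leading octet loops | 0.2 | 0.6 | 0.5 | 0.1 |
| | octet recoil | −1.1 | −2.2 | −1.1 | 0 |
| | $a_1$ | −0.5 | 1.2 | 0.6 | −1.1 |
| | **sum without decuplet** | −1.5 | −0.4 | 0.0 | −1.0 |
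| | decuplet loops with recoil, $a_2$, $a_3$ | 1.3 | 1.9 | −0.2 | −0.7 |
| | decuplet pole | −6.8 | −4.7 | 0 | −2.1 |
| | $a_4$, $a_5$ | 16.9 | 16.9 | 0 | 0 |
| | **sum with decuplet** | 10.0 | 13.7 | −0.2 | −3.9 |
| | rigid rotator [2] | −0.2 | −0.3 | −0.8 | −0.7 |
| | slow rotator [2] | 0.0 | −0.1 | −0.7 | −0.6 |
| | lattice [1] | 0.6 ± 1.7 | −0.6 ± 1.2 | 0.2 ± 0.3 | 1.5 ± 2.1 |
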